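\documentclass{article}

\usepackage{amsmath, amssymb, latexsym}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Full Groups of Arbitrary Cantor Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when two group actions on Cantor sets have isomorphic full groups, with no assumption on the actions. When the points with orbits of length at most two are nowhere dense, we describe all isomorphisms and give necessary and sufficient conditions for all of them to be spatial. In particular, the full group is a complete invariant of orbit equivalence for all topologically transitive systems, whatever finite orbits they have. We also show that topological full groups are complete invariants when all orbits have at least three points, and that three cannot be lowered to two.
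\end{abstract}

\section{Introduction}

Let $X$ be a Cantor set and let $G$ be a group, countable or not, of homeomorphisms of $X$. We call $(X,G)$ a {\it Cantor system} and write $Gx$ for the orbit of $x$. The {\it full group} $[G]$ consists of the homeomorphisms that send every point into its own orbit. Those that agree with some element of $G$ near each point form the {\it topological full group} $[[G]]$.

Two systems are {\it orbit equivalent} if a homeomorphism between their spaces maps orbits onto orbits. An isomorphism between groups of homeomorphisms is {\it spatial} if it is the conjugation by a homeomorphism.

Dye \cite{Dye} proved that ergodic measure-preserving actions of countable groups are determined up to orbit equivalence by their full groups, viewed as abstract groups. A Borel counterpart is due to Miller and Rosendal \cite{MR}. In Cantor dynamics such a theorem was obtained by Giordano, Putnam and Skau \cite{GPS} for minimal homeomorphisms. Medynets \cite{Med} proved that all isomorphisms of full groups are spatial provided that every orbit has at least three points and every non-empty open set supports an involution of the full group. As recorded in \cite{Med}, Rubin's theorem \cite[Theorem 4.5(c)]{RubinBA} allows one to weaken the second assumption: it is enough that the points with orbits of length six be nowhere dense. This is the strongest earlier result on full groups known to us.

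Later work has mostly concerned topological full groups. Matui \cite{Matui15} treated minimal groupoids, and Matte Bon \cite{MB} passed from isomorphisms to homomorphisms in the minimal case. Nyland and Ortega \cite{NO}, building on \cite{RubinTop}, treated non-wandering groupoids with orbits of length at least three. Matui \cite{Matui26} recently treated stabilizers of certain infinite closed sets. The reconstruction theorems for full groups quoted above do not apply to the full shift, which has fixed points.

Our main result (Theorem \ref{Main}) has no hypotheses. Call the closure of the union of the orbits of length at least three the {\it core} of a system, and call the system {\it reduced} if its core is the whole space. We show that a full group is classified by two data. The first is the cardinality of its centre, which is $1$, $\aleph_0$ or $2^{\aleph_0}$ according to a simple dynamical rule. The second is the core, up to a relation that we call essential orbit equivalence. This relation is ordinary orbit equivalence when all orbits have at least three points. For reduced systems the theorem also lists all isomorphisms. It has the following consequences.
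\begin{itemize}
\item Three explicit conditions on a reduced system are necessary and sufficient for all isomorphisms onto full groups of reduced systems to be spatial (Theorem \ref{Criterion}). They hold under the assumptions of Medynets or Rubin, and also for every topologically transitive system (Corollary \ref{Transitive}).
\item The full group is a complete invariant of orbit equivalence for reduced systems with at most one fixed point, even where non-spatial isomorphisms exist (Theorem \ref{OE}). Neither restriction can be removed (Remark \ref{Examples}).
\end{itemize}
The same method shows that, when all orbits have at least three points, isomorphic topological full groups are conjugate (Theorem \ref{Top}). A single orbit of length two can destroy this.

Following \cite{Med}, we use a theorem of Fremlin on the part of the space that has many involutions. The special role of the numbers three and six is already present in Rubin's theorem, and recognizing transpositions by the orders of their products with conjugates is classical. Infinite products of homeomorphisms with shrinking supports are also a familiar device in reconstruction theory, see e.g.\ \cite{RY}. Here they serve to show that ``having the same stabilizer'' is a closed relation between two spaces with the same full group, which gives us control of the short orbits.

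\section{Spatial Realization}

This section contains the classification theorem and its proof. We quote two results.

\begin{itemize}
\item[(F)] \cite[Theorem 384D]{Fremlin} For $i=1,2$, let $H_i$ be a group of automorphisms of a complete Boolean algebra $\mathcal A_i$ such that every non-zero element of $\mathcal A_i$ supports an involution from $H_i$. Then every isomorphism $H_1\to H_2$ is induced by an isomorphism $\mathcal A_1\to\mathcal A_2$.
\item[(S)] (See \cite[\S 8.2]{DM}.) For $i=1,2$, let $H_i$ be a group of permutations of a set $O_i$ with $|O_i|\ge 3$, containing all transpositions. Then every isomorphism $H_1\to H_2$ is induced by a bijection $O_1\to O_2$, unless $|O_1|=|O_2|=6$. The group $\mathrm{Out}(S_6)$ has order two.
\end{itemize}
For infinite sets, (S) holds because the alternating group is the unique minimal normal subgroup and all its automorphisms are induced by permutations. We fix an outer automorphism $\omega$ of $S_6$. It interchanges transpositions with triple transpositions, and $3$-cycles with products of two disjoint $3$-cycles.

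Given a system $(X,G)$, put $X^{(k)}=\{x:|Gx|\ge k\}$. This set is open and invariant, and $X\setminus X^{(2)}$ is the set of fixed points. An orbit of length $k$ is called a {\it $k$-orbit}. The letter $d$ denotes a compatible metric on whichever Cantor set is at hand.

Let $\Gamma$ be $[G]$ or $[[G]]$. We write $\Gamma_x$ for the stabilizer of a point $x$ and $K(A)$ for the pointwise stabilizer of a set $A$. If $g\in\Gamma$ and $V$ is a non-empty clopen set with $V\cap gV=\emptyset$, then the map equal to $g$ on $V$, to $g^{-1}$ on $gV$, and to the identity elsewhere belongs to $\Gamma$. We call it the {\it swap} of $V$ and $gV$.

\begin{lemma}\label{Basic}
(1) If $x\ne x'$ lie in one orbit, then every open set containing both points supports a swap that exchanges them. Hence every permutation of a finite subset of $X$ that keeps each point in its orbit is the restriction of an element of $\Gamma$. In particular, distinct finite orbits in $X^{(2)}$ have distinct pointwise stabilizers.

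(2) Distinct points $x,x'\in X^{(2)}$ have the same stabilizer if and only if $\{x,x'\}$ is an orbit.

(3) Let $O$ be an orbit with $|O|\ge3$. If the actions on $O$ of two normal subgroups of $\Gamma$ commute and the first is non-abelian, then the second is trivial.

(4) Let $x_1,x_1',x_2,x_2',\ldots$ be distinct points of an open set $\Omega$ that converge to a point $p\notin\Omega$, with $x_n'\in Gx_n$. Then some $\delta\in[G]$ exchanges $x_n$ and $x_n'$ for every $n$ and is the identity outside $\Omega$.
\end{lemma}
{\it Proof.} (1) Take $g$ with $gx=x'$ and a small clopen neighborhood $V$ of $x$.

(2) If $\{x,x'\}$ is not an orbit, there is $x''\in Gx\setminus\{x,x'\}$, and some swap exchanges $x$ and $x''$ and fixes $x'$. The converse is clear.

(3) By (1), $\Gamma$ is $3$-transitive on $O$. If both induced groups are non-trivial, they are transitive, and since they commute they are regular. A point stabilizer then acts by conjugation $2$-transitively on the non-trivial elements of the first group. So either all these elements are involutions, or any two of them are mutually inverse. In both cases the group is abelian.

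(4) Choose swaps exchanging $x_n$ and $x_n'$ whose supports are disjoint, lie in $\Omega$ and converge to $p$. Their product is a homeomorphism. \hfill$\square$

\begin{definition}
The {\it core} of $(X,G)$ is the set $Y=\overline{X^{(3)}}$ with the restricted action $G|Y$. It is either empty or a reduced Cantor system. Put $\nu(X,G)=1$ if there are no $2$-orbits outside $Y$. If there are such orbits, put $\nu(X,G)=\aleph_0$ when their diameters are bounded away from zero, and $\nu(X,G)=2^{\aleph_0}$ otherwise.
\end{definition}

\begin{proposition}\label{Split}
The centre $Z$ of $[G]$ is an elementary abelian $2$-group of cardinality $\nu(X,G)$. Moreover, $[G]/Z\cong[G|Y]$ and $[G]\cong Z\times[G|Y]$.
\end{proposition}
{\it Proof.} By Lemma \ref{Basic}(1), a central element is trivial on every orbit of length at least three. On shorter orbits any two elements commute. Hence $Z=K(Y)$, and $Z$ is an elementary abelian $2$-group.

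Let $P$ be the union of the $2$-orbits. The set $P\setminus Y=X^{(2)}\setminus Y$ is open. If it is empty, then $Z$ is trivial. Otherwise it supports infinitely many swaps. If the orbits in it have diameter at least $\varepsilon>0$, then $\gamma\in Z$ is determined by the clopen set $\{x:\gamma x\ne x\}=\{x:d(x,\gamma x)\ge\varepsilon\}$, so $Z$ is countable. In the remaining case some sequence of distinct orbits in $P\setminus Y$ converges to a point, necessarily fixed. By Lemma \ref{Basic}(4), any infinite set of these orbits can be flipped by an element of $Z$ that fixes the others. Thus $|Z|=2^{\aleph_0}$.

Next we extend a given $\gamma\in[G|Y]$ to an element of $[G]$. Take for $d$ an ultrametric with non-zero values $2^{-k}$, $k\ge0$. Let $s:P\to P$ be the continuous involution that flips each orbit. The set $P_k=\{x\in P:d(x,sx)=2^{-k}\}$ is open in the closed set $D=X\setminus X^{(3)}$. The set
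$$A_k=\{x\in Y\cap D: d(x,\gamma x)=2^{-k}\}\subset P_k$$
is compact, $s$-invariant and open in $Y\cap D$. Choose a compact set $C_k\subset P_k$, open in $D$, with $C_k\cap Y=A_k$. Replacing $C_k$ by $C_k\cap sC_k$, we may assume that it is $s$-invariant. The involution of $D$ equal to $s$ on $\bigcup_k C_k$ and to the identity elsewhere is a uniform limit of continuous maps, and it agrees with $\gamma$ on $Y\cap D$. Together with $\gamma$ it defines the required element. Hence $[G]/Z\cong[G|Y]$.

Finally, restriction to $P$ maps $[G]$ homomorphically into a vector space over $\mathbb F_2$, and it is injective on $Z$. A linear projection onto the image of $Z$ gives a retraction $[G]\to Z$. So $Z$ is a direct factor. \hfill$\square$

\medskip
Let $X^\flat$ be the quotient of $X^{(2)}$ obtained by collapsing each $2$-orbit to a point, and let $q:X^{(2)}\to X^\flat$ be the quotient map. Call a clopen subset of $X$ a {\it tile} if it is contained in $X^{(3)}$ or is the support $V\sqcup gV$ of a swap. A tile contains every $2$-orbit that it meets, and every fibre of $q$ has a neighborhood basis of tiles. Therefore $X^\flat$ is locally compact and Hausdorff, the map $q$ is proper, and $X^{(3)}$ is an open subspace of $X^\flat$.

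\begin{definition}\label{Essential}
An {\it essential orbit equivalence} between reduced systems $(X_1,G_1)$ and $(X_2,G_2)$ is a homeomorphism $\Lambda:X_1^\flat\to X_2^\flat$ such that
\begin{itemize}
\item[(E1)] $\Lambda(X_1^{(3)})=X_2^{(3)}$, and $\Lambda(G_1x)=G_2\Lambda(x)$ for all $x\in X_1^{(3)}$;
\item[(E2)] whenever $x_n\in X_1^{(3)}$ and $x_n'\in G_1x_n$, we have $d(x_n,x_n')\to0$ if and only if $d(\Lambda x_n,\Lambda x_n')\to0$.
\end{itemize}
Two empty cores are also regarded as essentially orbit equivalent.
\end{definition}

Note that (E2) concerns only pairs of points from one orbit, and that it does not depend on the metrics.

Let $T$ be an open invariant set that consists of $6$-orbits. Every point of $T$ lies in an invariant clopen set $g_1V\sqcup\dots\sqcup g_6V\subset T$, and $T$ is a countable disjoint union of such sets. So we may write $T=B\times\{1,\dots,6\}$, the orbits being the sets $\{b\}\times\{1,\dots,6\}$. Each $\gamma\in\Gamma$ then acts on $T$ through a locally constant map $f_\gamma:B\to S_6$.

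\begin{definition}
An automorphism $\tau$ of $\Gamma$ is a {\it twist} if, for some such set $T=B\times\{1,\dots,6\}$, possibly empty, every $\tau(\gamma)$ acts through $\omega\circ f_\gamma$ on $T$ and coincides with $\gamma$ outside $T$.
\end{definition}

\begin{theorem}\label{Main}
Let $(X_1,G_1)$ and $(X_2,G_2)$ be arbitrary Cantor systems. The groups $[G_1]$ and $[G_2]$ are isomorphic if and only if $\nu(X_1,G_1)=\nu(X_2,G_2)$ and the cores of the two systems are essentially orbit equivalent.

Suppose that both systems are reduced. Then every essential orbit equivalence $\Lambda$ induces a unique isomorphism $\alpha_\Lambda:[G_1]\to[G_2]$ with $\alpha_\Lambda(\gamma)=\Lambda\gamma\Lambda^{-1}$ on $X_2^{(3)}$. Every isomorphism $[G_1]\to[G_2]$ has the form $\alpha_\Lambda\circ\tau$, where $\tau$ is a twist of $[G_1]$.
\end{theorem}
{\it Proof.} An elementary abelian $2$-group is determined by its cardinality, and a core is empty exactly when its full group is trivial. By Proposition \ref{Split}, it is therefore enough to prove the second part. From now on both systems are reduced.

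Let $\Lambda$ be an essential orbit equivalence. Say that $x\in X_1$ and $y\in X_2$ {\it correspond} if both are fixed, or if neither is fixed and $\Lambda q(x)=q(y)$. If $x_n\in X_1^{(3)}$, $x_n\to x$ and $\Lambda x_n\to y$, then $x$ and $y$ correspond. Indeed, if $x$ is not fixed, then $\Lambda x_n$ eventually lies in every tile containing $q^{-1}\Lambda q(x)$; the case when $y$ is not fixed is symmetric.

For $\gamma\in[G_1]$ define a bijection $\gamma'$ of $X_2$ as follows. It equals $\Lambda\gamma\Lambda^{-1}$ on $X_2^{(3)}$. It flips a $2$-orbit exactly when $\gamma$ flips the corresponding $2$-orbit, and it is the identity on fixed points. Since $X_2^{(3)}$ is dense, $\gamma'$ is continuous as soon as $\gamma'y_n\to\gamma'y$ whenever $y_n\in X_2^{(3)}$ and $y_n\to y$. This is clear if $y\in X_2^{(3)}$. Otherwise we may assume that $x_n=\Lambda^{-1}y_n\to x$ and $\gamma'y_n\to z$. Then $x$ corresponds to $y$, and $\gamma x$ corresponds to $z$. If $\gamma x=x$, then (E2) gives $z=y=\gamma'y$. If $\gamma x\ne x$, then $x$ lies in a $2$-orbit, $z$ lies in the $2$-orbit of $y$, and $z\neq y$ by (E2). Again $z=\gamma'y$. Thus $\alpha_\Lambda(\gamma)=\gamma'$ defines a homomorphism $[G_1]\to[G_2]$. It is unique by density, and its inverse is $\alpha_{\Lambda^{-1}}$.

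Conversely, let $\alpha:[G_1]\to[G_2]$ be an isomorphism. We use it to view the two full groups as one group $\Gamma$ acting on both spaces. Put
$$E=\{(x,y)\in X_1\times X_2:\Gamma_x=\Gamma_y\}.$$
Call a pair of $6$-orbits $O\subset X_1$, $O'\subset X_2$ {\it exotic} if $K(O)=K(O')$ but there is no equivariant bijection $O\to O'$. By (S), we can then number the points so that the actions $\rho,\rho':\Gamma\to S_6$ on $O$ and $O'$ satisfy $\rho'=\omega\rho$. Let $T_i\subset X_i$ be the union of the orbits that occur in exotic pairs. The first lemma uses only finite products of swaps.

\begin{lemma}\label{Dense}
For $i=1,2$, the sets $\pr_i(E)$ and $T_i$ are disjoint, and their union is dense in $X_i$. The same is true for an isomorphism between the topological full groups of reduced systems.
\end{lemma}
{\it Proof.} Suppose that $(O,O')$ is exotic, $x\in O$ and $(x,y)\in E$. Then $\Gamma y$ is a $6$-orbit, equivariantly isomorphic to $O$, and $K(\Gamma y)=K(O')$. By Lemma \ref{Basic}(1), $\Gamma y=O'$, a contradiction. This and the symmetric argument prove disjointness.

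Call an open set {\it thin} if it meets every orbit at most once. Let $W_i$ be the union of the thin subsets of $X_i$, and put $L_i=X_i\setminus\overline{W_i}$. These sets are open and invariant, and $W_i\cup L_i$ is dense. By symmetry, it suffices to show that $\pr_1(E)\cup T_1$ is dense in $L_1$ and in $W_1$.

(1) {\it We have $K(L_1)=K(L_2)$.} Put
$$\mathcal T=\{t\in\Gamma: t^2=1\mbox{ and }(t\gamma t\gamma^{-1})^6=1\mbox{ for all }\gamma\in\Gamma\}.$$
A swap of thin sets acts on each orbit trivially or as a transposition, so it belongs to $\mathcal T$. On the other hand, $\mathcal T\subset K(L_i)$. Indeed, suppose that $t\in\mathcal T$ and that $U\subset L_i$ is a non-empty open set with $tU\cap U=\emptyset$. As $U$ is not thin, it contains disjoint non-empty open sets $V$ and $gV$. As $V$ is not thin either, $U$ contains four points $z_1,\dots,z_4$ of one orbit. Choose $\gamma\in\Gamma$ that permutes the $z_j$ cyclically and fixes each $tz_j$. Then $t\gamma t\gamma^{-1}$ permutes the $z_j$ cyclically, so its sixth power is not trivial.

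The groups $K(W_i)$ and $K(L_i)$ commute, since their commutators fix a dense set. Suppose that $\gamma$ moves a point of $W_i$. Then it moves some $x\in W_i\cap X_i^{(3)}$. Some swap of thin sets fixes $x$ and exchanges $\gamma x$ with a third point of $\Gamma x$, and this swap does not commute with $\gamma$. Hence the centralizer of $\mathcal T$ is $K(W_i)$. The same argument with swaps supported in $L_i$ shows that the centralizer of $K(W_i)$ is $K(L_i)$. So $K(L_i)$ does not depend on $i$.

(2) {\it Density in $L_1$.} The group $\Gamma/K(L_i)$ acts faithfully on the complete Boolean algebra $RO(L_i)$ of regular open subsets of $L_i$, and every non-empty open subset of $L_i$ supports a swap. By (1) and (F), there is an equivariant isomorphism $\theta:RO(L_1)\to RO(L_2)$. Choose non-empty compact open sets $U_n\subset L_1$ and $V_n\subset L_2$, with diameters tending to zero, such that $V_n\subset\theta(U_n)$ and $U_{n+1}\subset\theta^{-1}(V_n)$. The set $U_1$ may be chosen inside any given non-empty open subset of $L_1$. Both sequences decrease, to points $x$ and $y$ respectively. For $\gamma\in\Gamma$,
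$$\gamma x=x\iff \forall n\ \ \gamma U_n\cap U_n\ne\emptyset\iff \forall n\ \ \gamma V_n\cap V_n\neq\emptyset\iff\gamma y=y.$$
Thus $(x,y)\in E$.

(3) {\it Density in $W_1$.} Call a non-empty thin clopen set $U$ a {\it chart} if it is given together with $g_1=1,g_2,g_3\in\Gamma$ such that the sets $g_jU$ are disjoint. Every point of $W_i\cap X_i^{(3)}$ lies in arbitrarily small charts. For a non-empty clopen set $V\subset U$ and $\sigma\in S_3$, let $\sigma_V$ be equal to $g_{\sigma(j)}g_j^{-1}$ on $g_jV$ and to the identity elsewhere. These elements form a subgroup $\Sigma_V\cong S_3$. Let $N_V$ be its normal closure in $\Gamma$. The group $N_V$ is supported in $\Gamma V$. Since $U$ is thin, $N_V$ and $N_{V'}$ commute whenever $V\cap V'=\emptyset$.

{\it Claim. If $U$ is a chart in one of the two spaces and $\Sigma_U$ acts faithfully on an orbit $O'$ of the other, then $K(\Gamma x)\subset K(O')$ for some $x\in U$.}

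Let $c\in S_3$ be a $3$-cycle. For any finite clopen partition of $U$, the element $c_U$ is the product of the elements $c_V$ over the atoms $V$. So some $c_V$ acts non-trivially on $O'$, and then $\Sigma_V$ acts faithfully on $O'$. By Lemma \ref{Basic}(3), the groups $N_{V'}$ of all other atoms act trivially on $O'$. Hence $\sigma_V$ and $\sigma_U$ agree on $O'$ for all $\sigma$. Apply this to a refining sequence of partitions with mesh tending to zero. The selected atoms $V_n$ are nested, again by Lemma \ref{Basic}(3), and they shrink to a point $x$.

Let $\gamma\in K(\Gamma x)$. Since $\gamma$ fixes $g_jx$ and the set $g_jU$ is thin, $\gamma$ is the identity near $g_jx$. So $\gamma$ commutes with $\Sigma_{V_n}$ for large $n$, and therefore it commutes with $\Sigma_U$ on $O'$. As $K(\Gamma x)$ is normal, it commutes with $N_U$ on $O'$. The claim now follows from Lemma \ref{Basic}(3).

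Let $U$ be any chart in $X_1$. By (1), $c_U\in K(L_1)=K(L_2)$, so $c_U$ moves a point $y\in W_2$. Then $\Sigma_U$ acts faithfully on $\Gamma y$, and the claim gives $x\in U$ with $K(\Gamma x)\subset K(\Gamma y)$. Take a chart $U'$ in $X_2$ containing $y$. The group $\Sigma_{U'}$ acts faithfully on $\Gamma y$, hence on $\Gamma x$. The claim gives $y'\in U'$ with
$$K(\Gamma y')\subset K(\Gamma x)\subset K(\Gamma y).$$
If $y'\ne y$, take a clopen set $V\subset U'$ containing $y$ but not $y'$. Then $\Sigma_V$ lies in $K(\Gamma y')$ but not in $K(\Gamma y)$, which is impossible. So $K(\Gamma x)=K(\Gamma y)$, and the permutation groups induced by $\Gamma$ on the two orbits are identified. Both contain all transpositions, which are induced by swaps of thin sets. By (S), either there is an equivariant bijection between the orbits or they form an exotic pair. Thus $x\in\pr_1(E)\cup T_1$. \hfill$\square$

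\medskip
The next two lemmas use infinite products, and so concern full groups only.

\begin{lemma}\label{Closed}
Let $(x_n,y_n)\in E$ converge to $(x,y)$.

(1) If $\gamma_n\in\Gamma$, $\gamma_nx_n\to x$, and none of the points $x_n,\gamma_nx_n$ equals $x$, then $\gamma_ny_n\to y$.

(2) We have $(x,y)\in E$. Thus $E$ is closed.
\end{lemma}
{\it Proof.} (1) Otherwise we may assume that $\gamma_ny_n\to z\ne y$ and $\gamma_ny_n\neq y_n$ for all $n$. Then $\gamma_nx_n\ne x_n$, and after passing to a further subsequence all the points $x_n,\gamma_nx_n$ are distinct. Lemma \ref{Basic}(4) gives $\delta\in\Gamma$ with $\delta x_n=\gamma_nx_n$ for even $n$ and $\delta x_n=x_n$ for odd $n$. Since $x_n$ and $y_n$ have the same stabilizer, $\delta y_n=\gamma_ny_n$ for even $n$ and $\delta y_n=y_n$ for odd $n$. So $\delta$ is discontinuous at $y$, a contradiction.

(2) Let $\gamma x=x$. If $x_n=x$ for infinitely many $n$, then $\gamma y_n=y_n$ for these $n$, and so $\gamma y=y$. Otherwise $\gamma y=y$ by (1) with $\gamma_n=\gamma$. Thus $\Gamma_x\subset\Gamma_y$, and the other inclusion is symmetric. \hfill$\square$

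\begin{lemma}\label{Six}
Let $O_n=\{x_n^1,\dots,x_n^6\}$ and $O_n'=\{y_n^1,\dots,y_n^6\}$ form exotic pairs, numbered so that $\Gamma$ acts on them by $\rho_n$ and $\omega\rho_n$. Suppose that $x_n^j\to x^j$ and $y_n^j\to y^j$ for all $j$. Then one of the following holds:
\begin{itemize}
\item[(a)] $x^1=\dots=x^6$, and this point is fixed;
\item[(b)] $x^1,\dots,x^6$ are six distinct fixed points;
\item[(c)] $\{x^1,\dots,x^6\}$ and $\{y^1,\dots,y^6\}$ form an exotic pair.
\end{itemize}
\end{lemma}
{\it Proof.} We first observe that if $A\le S_6$ and $\omega(A)$ are both generated by transpositions, then $A=1$ or $A=S_6$. Indeed, if $A\ne1$, then both groups contain a triple transposition. So each is conjugate to $S_2\times S_2\times S_2$, $S_2\times S_4$ or $S_6$. Having the same order, they are conjugate to each other. Hence $A$ contains as many transpositions as triple transpositions. In the first two groups these numbers are $3,1$ and $7,3$, which leaves only $S_6$.

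Each member of an exotic pair determines the other. So if some $O_n$ is repeated infinitely often, then (c) holds. Otherwise we may assume that the $O_n$ are distinct, that the $O'_n$ are distinct, and that none of them contains a point $x^j$ or $y^j$. Let
$$A=\{\sigma\in S_6:x^{\sigma(j)}=x^j\mbox{ for all }j\},\qquad A'=\{\sigma\in S_6:y^{\sigma(j)}=y^j\mbox{ for all }j\}.$$
Both groups are generated by transpositions. For a transposition $\sigma\in A$, Lemma \ref{Basic}(4) gives $\delta\in\Gamma$ with $\rho_n(\delta)=\sigma$ for even $n$ and $\rho_n(\delta)=1$ for odd $n$. Continuity of $\delta$ on $X_2$ forces $\omega(\sigma)\in A'$. Hence $\omega(A)\subset A'$, and by symmetry $\omega(A)=A'$. If $A=S_6$, we get (a).

Otherwise $A=A'=1$, so the $x^j$ are distinct and so are the $y^j$. For each $\gamma$, the sequence $\rho_n(\gamma)$ is then eventually equal to some $\rho(\gamma)$. The group $\Gamma$ permutes the $x^j$ by $\rho$ and the $y^j$ by $\omega\rho$. By Lemma \ref{Basic}(1), both $\rho(\Gamma)$ and $\omega\rho(\Gamma)$ are generated by transpositions. So $\rho(\Gamma)$ is $1$ or $S_6$, which gives (b) or (c). \hfill$\square$

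\medskip
{\it Continuation of the proof.} The set $\pr_1(E)$ is closed by Lemma \ref{Closed}, and $T_1$ is closed in $X_1^{(2)}$ by Lemma \ref{Six}. By Lemma \ref{Dense}, every point of $X_1^{(2)}$ lies in exactly one of these two sets. Hence $T_1$ is clopen in $X_1^{(2)}$.

Write $T_1=B\times\{1,\dots,6\}$. For $\gamma\in[G_1]$, let $\tau(\gamma)$ act through $\omega\circ f_\gamma$ on $T_1$ and as $\gamma$ elsewhere. This bijection is continuous on $X_1^{(2)}$. To check continuity at a fixed point $p$, it suffices to consider points $x_n\in T_1$ converging to $p$ whose orbits satisfy (a) or (b) of Lemma \ref{Six}. In case (a), the whole orbit of $x_n$ converges to $p$. In case (b), $\gamma$ acts trivially on this orbit for large $n$, and hence so does $\tau(\gamma)$. In both cases $\tau(\gamma)x_n\to p$. The same construction with $\omega^{-1}$ gives an inverse of $\tau$. So $\tau$ is a twist of $[G_1]$.

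Now replace $\alpha$ by $\alpha\circ\tau^{-1}$. The stabilizers of points outside $T_1$ are preserved by $\tau$, so the new relation $E$ contains the old one. Since $\mathrm{Out}(S_6)$ has order two, the members of each formerly exotic pair become equivariantly isomorphic. So the new relation $E$ has dense projections. It is closed by Lemma \ref{Closed}, and therefore it projects onto $X_1$ and onto $X_2$.

By Lemma \ref{Basic}(2), the points of $X_i^\flat$ are in bijection with the stabilizers of non-fixed points. Hence $E$ induces an equivariant bijection $\Lambda:X_1^\flat\to X_2^\flat$. It satisfies (E1), because the length of an orbit is the index of a stabilizer. Let $D\subset X_2^\flat$ be closed. The union of $q^{-1}(D)$ and the set of fixed points of $X_2$ is compact, so the points of $X_1$ that are $E$-related to a point of this union form a closed set. The trace of this set on $X_1^{(2)}$ is $q^{-1}\Lambda^{-1}(D)$. Thus $\Lambda$ is continuous, and by symmetry it is a homeomorphism.

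To check (E2), let $x_n\in X_1^{(3)}$ and $d(x_n,\gamma_nx_n)\to0$ with $\gamma_n\in\Gamma$. We may assume that $x_n\to x$ and that $\Lambda x_n$ converges. Then $d(\Lambda x_n,\Lambda\gamma_nx_n)\to0$, by continuity of $\Lambda$ if $x\in X_1^{(3)}$ and by Lemma \ref{Closed}(1) otherwise. The reverse implication is symmetric. So $\Lambda$ is an essential orbit equivalence, and $\alpha\circ\tau^{-1}=\alpha_\Lambda$. \hfill$\square$

\section{Rigidity and Orbit Equivalence}

We now find out when the isomorphisms of Theorem \ref{Main} are spatial. Adding a clopen set of fixed points to a system does not change its full group, and we restrict attention to reduced systems. Call a relatively clopen subset $A$ of $X^{(3)}$ {\it separated} if
$$\inf\{d(x,x'):x\in A,\ x'\in Gx\setminus A\}>0,$$
where $\inf\emptyset=\infty$.

\begin{theorem}\label{Criterion}
Let $(X,G)$ be a reduced Cantor system. All isomorphisms from $[G]$ onto full groups of reduced Cantor systems are spatial if and only if the following conditions hold:
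\begin{itemize}
\item[(i)] the union of the $6$-orbits has empty interior;
\item[(ii)] every pair of fixed points is a limit of pairs $(x_n,x_n')$ with $x_n'\in Gx_n$;
\item[(iii)] for every separated set $A$, the sets $A$ and $X^{(3)}\setminus A$ have disjoint closures in $X$.
\end{itemize}
\end{theorem}
{\it Proof.} (1) Assume (i)--(iii), and let $\alpha$ be an isomorphism onto the full group of a reduced system $(X_2,G_2)$. By (i) there are no non-trivial twists, so $\alpha=\alpha_\Lambda$. For a clopen set $D\subset X_2$, the set $\Lambda^{-1}(D\cap X_2^{(3)})$ is separated by (E2). So (iii) implies that $\Lambda$ is uniformly continuous on $X^{(3)}$. It extends to an equivariant continuous surjection $h:X\to X_2$. By Lemma \ref{Closed}, $x$ and $h(x)$ have the same stabilizer for every $x$.

Suppose that $h(x)=h(x')$ with $x\ne x'$. By Lemma \ref{Basic}(2), either $\{x,x'\}$ is an orbit or both points are fixed. In the first case an element exchanging $x$ and $x'$ fixes $h(x)$, which is impossible. In the second case take $x_n\to x$ and $g_n\in G$ with $g_nx_n\to x'$, using (ii). After a small perturbation, $x_n\in X^{(3)}$. Then $d(\Lambda x_n,\Lambda g_nx_n)\to0$, contrary to (E2). So $h$ is a homeomorphism implementing $\alpha$.

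(2) If (i) fails, there is a non-empty invariant clopen set $T$ of $6$-orbits, and it carries a twist $\tau$. Suppose that $\tau$ is implemented by $h$, and let $x\in T$. The orbit of $h(x)$ has length six and has the same pointwise stabilizer as $Gx$, so $h(x)\in Gx$. But $\Gamma_{h(x)}=\tau(\Gamma_x)$ contains an element acting on $Gx$ as a triple transposition. This is a contradiction.

For the other two conditions, note that a homeomorphism implementing $\alpha_\Lambda$ must extend $\Lambda|X^{(3)}$, by Lemma \ref{Basic}(2). So it suffices to find an essential orbit equivalence with no such extension.

If (ii) fails for fixed points $p,p'$, glue them together. The quotient is a reduced Cantor system with the same space $X^\flat$. The identity map of $X^\flat$ satisfies (E2), precisely because (ii) fails for $p,p'$. Its continuous extension is the gluing map, which is not injective.

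Let (iii) fail for $A$, and put $A^c=X^{(3)}\setminus A$. The set $\overline A\cap\overline{A^c}$ is disjoint from $X^{(3)}$. Suppose first that it contains a point $z$ of a $2$-orbit. Take a swap $\sigma$ of sets $V\ni z$ and $\sigma V$. The set $D=(A\cap V)\cup\sigma(A\cap V)$ is separated. Define an involution $\Lambda$ of $X^\flat$ to be $\sigma$ on $D$ and the identity elsewhere. It is continuous on $X^{(3)}$ because $D$ is clopen there. It is continuous at the collapsed $2$-orbits because $\sigma$ fixes these points of $X^\flat$. It satisfies (E1), and it satisfies (E2) because $D$ is separated. However, $\Lambda x$ tends to $\sigma z$ as $x\to z$ within $A$, and to $z$ as $x\to z$ within $A^c$.

Suppose finally that $\overline A\cap\overline{A^c}$ consists of fixed points. Let $X_2$ be the disjoint union of $\overline A$ and $\overline{A^c}$. This is a Cantor set, and the natural map $X_2\to X$ is a homeomorphism over $X^{(2)}$ but is not injective. Lift each $g\in G$ to $X_2$, letting it fix all points that lie over fixed points. The lift is continuous: if $x_n\in X^{(3)}$ converges to a fixed point, then $d(x_n,gx_n)\to0$, so for large $n$ the points $x_n$ and $gx_n$ lie both in $A$ or both in $A^c$. For the same reason the identity map $X^\flat\to X_2^\flat$ satisfies (E2). It does not extend to a homeomorphism. \hfill$\square$

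\medskip
If all orbits have at least three points, then (ii) and (iii) are vacuous, and we recover the results of Medynets and Rubin quoted in the introduction. Recall that $(X,G)$ is {\it topologically transitive} if for all non-empty open sets $U,V$ there is $g\in G$ with $gU\cap V\ne\emptyset$.

\begin{corollary}\label{Transitive}
Every isomorphism between the full groups of topologically transitive Cantor systems is spatial. Hence two such systems are orbit equivalent if and only if their full groups are isomorphic.
\end{corollary}
{\it Proof.} Applying transitivity repeatedly to disjoint open sets, we see that every $X^{(k)}$ is dense. So the systems are reduced and satisfy (i). Condition (ii) is immediate. If $z\in\overline A\cap\overline{X^{(3)}\setminus A}$, then every neighborhood of $z$ meets both $A$ and $X^{(3)}\setminus A$ in non-empty open sets. Some orbit meets both of these sets, so $A$ is not separated. This proves (iii). \hfill$\square$

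\medskip
The orbit structure away from the fixed points can be recovered even when there are non-spatial isomorphisms.

\begin{theorem}\label{OE}
If reduced Cantor systems $(X_1,G_1)$ and $(X_2,G_2)$ have isomorphic full groups, then there is a homeomorphism $X_1^{(2)}\to X_2^{(2)}$ that maps orbits onto orbits. In particular, two reduced systems with at most one fixed point each are orbit equivalent if and only if their full groups are isomorphic.
\end{theorem}
{\it Proof.} Take an essential orbit equivalence $\Lambda$ and identify the full groups by $\alpha_\Lambda$. For non-fixed points, the closed relation $E$ is then given by $\Lambda q(x)=q(y)$.

We first partition $X_1^{(2)}$ into tiles. Cover it by a sequence of tiles, and remove from each of them the preceding ones. Each resulting set $A$ is clopen and contains every $2$-orbit that it meets. Either $A\subset X_1^{(3)}$, or $A$ lies in the support of a swap $\sigma$. In the latter case $A$ is the disjoint union of $A\cap\sigma A$ and a clopen subset of $X_1^{(3)}$, and both parts are tiles.

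The sets $A'=q^{-1}\Lambda q(A)$, where $A$ runs over the tiles of the partition, form a partition of $X_2^{(2)}$ into compact open sets. If $A\subset X_1^{(3)}$, put $h=\Lambda$ on $A$. Otherwise $A=V\sqcup\sigma V$ is the support of a swap $\sigma$. Then $\sigma$ acts on $A'$ as an involution without fixed points, so $A'=V'\sqcup\sigma V'$ for some clopen set $V'$. The closed relation
$$\{(x,y)\in V\times V':(x,y)\in E\mbox{ or }(x,\sigma y)\in E\}$$
is the graph of a bijection, because $\sigma$ flips every $2$-orbit in $A$ and in $A'$. It therefore defines a homeomorphism $h:V\to V'$. Extend it to $A$ by $h(\sigma x)=\sigma h(x)$.

We obtain a homeomorphism $h:X_1^{(2)}\to X_2^{(2)}$ that maps every orbit into, and hence onto, the orbit assigned to it by $\Lambda$. Suppose that each system has at most one fixed point. Then either both spaces $X_i^{(2)}$ are compact and equal to $X_i$, or each $X_i$ is the one-point compactification of $X_i^{(2)}$. In both cases $h$ gives an orbit equivalence. \hfill$\square$

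\begin{remark}\label{Examples}
Both restrictions in the last statement are needed, already for actions of $\mathbb Z$. Let $C$ be a Cantor set.

(1) Take a minimal homeomorphism $\varphi$ of $C$, and let $\varphi\times\mathrm{id}$ act on the one-point compactification $X$ of $C\times\mathbb N$. The reduced systems $X$ and $X\sqcup X$ have one and two fixed points respectively. Both full groups are isomorphic to $\prod_{\mathbb N}[\langle\varphi\rangle]$.

(2) Let $Y$ be the subshift of all sequences in $\{0,1,2\}^{\mathbb Z}$ with distinct adjacent symbols. It is transitive, has no fixed points, and has a $2$-orbit $\{a,b\}$. Let $X_1=Y\sqcup(C\times\{0,1\})$, where the generator of $\mathbb Z$ exchanges the two copies of $C$. Obtain $X_2$ from $X_1$ by gluing $(c,0)$ to $a$ and $(c,1)$ to $b$ for one point $c\in C$. Both systems have core $Y$ and $\nu=\aleph_0$, so their full groups are isomorphic. Neither has a fixed point. They are not orbit equivalent, since the interior of the union of the $2$-orbits is closed in $X_1$ but not in $X_2$.
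\end{remark}

We finish with topological full groups. Here infinite products are not available, and short orbits have to be excluded.

\begin{theorem}\label{Top}
Let $(X_1,G_1)$ and $(X_2,G_2)$ be Cantor systems in which every orbit has at least three points. Then every isomorphism $[[G_1]]\to[[G_2]]$ is a twist on a clopen set followed by a spatial isomorphism. In particular, if the two groups are isomorphic, then they are conjugate by a homeomorphism.
\end{theorem}
{\it Proof.} Identify the two groups with one group $\Gamma$, and define $E$ and $T_i$ as before. We prove substitutes for Lemmas \ref{Closed} and \ref{Six}.

(1) {\it The relation $E$ is closed.} Let $(x_n,y_n)\in E$ converge to $(x,y)$. An element that is the identity near $y$ fixes $x_n$ for large $n$, so it lies in $\Gamma_x$. Suppose that $\gamma\in\Gamma_x$ moves $y$. Let $g\in\Gamma$ satisfy $gy\notin\{y,\gamma y\}$. Take a swap $t$ that equals $g\gamma^{-1}$ near $\gamma y$ and is the identity near $y$. Both $t$ and $g^{-1}t\gamma$ are the identity near $y$, so $g\in\Gamma_x$. Such an element $g$ exists, since $|\Gamma y|\ge3$. Repeating the argument with $g$ in place of $\gamma$, we find that $\Gamma_x$ contains every element that moves $y$. These elements generate $\Gamma$, so $x$ is a fixed point, which is excluded. Thus $\Gamma_x\subset\Gamma_y$, and equality follows by symmetry.

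(2) {\it The set $T_1$ is closed.} Use the notation of Lemma \ref{Six}, and let $\rho:\Gamma\to S_6$ be the limit of the $\rho_n$ along a free ultrafilter. Then $\gamma x^j=x^{\rho(\gamma)j}$ and $\gamma y^j=y^{\omega\rho(\gamma)j}$. The number of times a point occurs among $x^1,\dots,x^6$ is constant along its orbit, so there are three possibilities.
\begin{itemize}
\item The points form a $6$-orbit, and $\rho(\Gamma)=S_6$.
\item They form two $3$-orbits, and $\rho(\Gamma)$ is the intransitive group $S_3\times S_3$.
\item They form one $3$-orbit, each point occurring twice. Then $\rho(\Gamma)$ preserves a partition into three pairs, and its order divides $48$ and is divisible by $3$.
\end{itemize}
The same alternatives hold for the points $y^j$ and the group $\omega\rho(\Gamma)$. Comparing orders, we see that the same case occurs on both sides. The second case is impossible, because $S_3\times S_3$ contains transpositions but no triple transposition. The third is impossible, because a group preserving three pairs contains no $3$-cycle, while $\omega$ sends its elements of order three to $3$-cycles. So the limits form an exotic pair.

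By Lemma \ref{Dense}, $X_1$ is the disjoint union of the closed sets $\pr_1(E)$ and $T_1$. So $T_1=B\times\{1,\dots,6\}$ is clopen. Every locally constant map $B\to S_6$ defines an element of $[[G_1]]$, and hence $T_1$ carries a twist $\tau$. As in the proof of Theorem \ref{Main}, after composing the isomorphism with $\tau^{-1}$ the closed relation $E$ projects onto both spaces. By Lemma \ref{Basic}(2), it is the graph of an equivariant homeomorphism. \hfill$\square$

\begin{remark}
One orbit of length two is enough for Theorem \ref{Top} to fail. Fix a point $c$ in a Cantor set $C$. Let $H_1\le S_6$ be the centralizer of $(12)(34)(56)$. Then $H_2=\omega(H_1)$ is the centralizer of a transposition, so it is conjugate to $S_2\times S_4$. Let $G_i$ be the group of locally constant maps $f:C\to S_6$ with $f(c)\in H_i$. The group $G_2$ acts on $X_2=C\times\{1,\dots,6\}$. The group $G_1$ acts on the quotient $X_1$ of this space in which the six points over $c$ are glued in the pairs $12$, $34$, $56$. We have $[[G_i]]=G_i$, and $f\mapsto\omega\circ f$ is an isomorphism $G_1\to G_2$. All orbits in $X_1$ have length three or six, whereas $X_2$ has one $2$-orbit.

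Corollary \ref{Transitive} has no analogue for topological full groups either. Let $G$ be the topological full group of the shift on $\{0,1\}^{\mathbb Z}$. After the two fixed points are glued together, $G$ is still its own topological full group. The two transitive systems have different numbers of fixed points.
\end{remark}

\end{document}
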